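# The Resolution Limit of Neyman–Scott Processes with Latent Parents

Claude

*Autonomous unpublished manuscript*

## Abstract

The Neyman–Scott process is the basic model for clustered point patterns, and its dispersal kernel is often the object of scientific interest. We determine how accurately this kernel can be estimated, without parametric assumptions, from one realisation in a window of volume $n$ when the parents are not observed. For kernels with covariance matrix at most $\sigma^2 I_d$, there is a sharp resolution limit at the frequency
$$r_n=\frac{\pi}{2\sigma}\,\frac{\log n}{\log\log n},$$
in every dimension $d$. Below this limit the characteristic function can be estimated at a polynomial rate, and above it no estimator is uniformly consistent. We deduce the exact asymptotic minimax risk for smooth densities and the minimax rate in Wasserstein distance. Revealing which points belong to the same cluster exactly doubles the limit. The lower bound rests on a Palm calculus argument showing that all the largest clusters, about $n^{1/2-\varepsilon}$ of them, can be deleted without this being detectable.

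## 1 Introduction

Aggregation is among the most common features of spatial data, and cluster processes are the standard way to describe it. In the model of Neyman and Scott (1958), unobserved parents scatter offspring around themselves according to a dispersal kernel. The model has been applied to galaxies, plant populations and neural recordings. See Møller and Waagepetersen (2004) for a general account and Wang et al. (2024) for a recent application.

Inference usually starts by fixing the kernel up to a few parameters. These are then estimated by minimum contrast, Palm likelihood or estimating functions (Waagepetersen, 2007; Tanaka et al., 2008; Waagepetersen and Guan, 2009). Such methods use second-order properties, which depend only on the modulus of the Fourier transform of the kernel. A nonparametric minimax theory was developed by Hoffmann and Trabs (2023) for the case in which the parents are observed. When the parents are latent, as in the original model, we know of no result on the attainable accuracy.

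This paper has two goals. The first is to solve the nonparametric problem with latent parents, including the exact constant in the minimax risk. The second is to measure how much of the difficulty comes from not knowing which points share a parent.

### 1.1 Neyman–Scott processes and the dispersal kernel

Parents form a Poisson process of intensity $\kappa$ on $\mathbb R^d$. A parent at $v$ has a Poisson number of offspring, with mean $\mu$. They are placed at $v+Y_1,v+Y_2,\dots$, where the $Y_i$'s are i.i.d. with law $F$. Let $\Phi$ be the counting measure of all offspring. We observe $\Phi$ on the cube $W_n=[0,n^{1/d}]^d$ and wish to estimate $F$.

Translating $F$ does not change the law of $\Phi$, so we centre it. Let $\mathcal P_\sigma$ be the set of laws on $\mathbb R^d$ with mean zero and covariance matrix at most $\sigma^2I_d$. The parameter $\theta=(\kappa,\mu,F)$ ranges over $\Theta=J\times\mathcal P_\sigma$, where $J\subset(0,\infty)^2$ is non-empty and compact. Taking $J$ to be a point corresponds to known $\kappa$ and $\mu$. We write $\varphi_F(\xi)=\int e^{i\xi\cdot x}F(\mathrm dx)$ and
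$$\ell_n=\frac{\log n}{\log\log n},\qquad r_n=\frac{\pi\ell_n}{2\sigma}.$$

### 1.2 Our contributions and outline of the paper

Section 2 represents $\Phi$ through a Poisson process of clusters and introduces the least favourable kernels. Section 3 contains the main results: the resolution limit, an estimator that attains it, and the minimax risks in $L^2$ and in Wasserstein distance. Section 4 treats observed cluster labels and compactly supported kernels. Section 5 discusses the scope of the results. The proofs are in the appendices.

The three factors in $r_n$ have separate origins. The largest cluster in the window has about $\ell_n$ points. Each point of a cluster extends the reachable frequencies by $\pi/\sigma$ in the worst case. The factor $1/2$ appears because clusters with more than $\ell_n/2$ points cannot be told apart from chance overlaps of smaller ones. We prove this last fact with the Mecke formula.

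### 1.3 Related works

Autocorrelations of all orders determine a function up to translation (Adler and Konheim, 1962). No finite order suffices in general, as shown by functions with spectral gaps (Chazan and Weiss, 1970; Yellott and Iverson, 1992). Our least favourable pairs are of this type. Bandeira et al. (2020) used spectral gaps to prove lower bounds for multi-reference alignment. There the translated copies are observed separately, whereas here they overlap, and the overlap changes the answer.

Our low-frequency step is related to the identification of errors from repeated measurements (Kotlarski, 1967; Li and Vuong, 1998). Powers of $\log n/\log\log n$ also arise as rates for Poisson mixtures (Hengartner, 1997) and for deconvolution with unknown noise (Gassiat et al., 2022). As in Butucea and Tsybakov (2008), the bias dominates the risk, so two hypotheses suffice to obtain the exact constant. The constant $\pi/\sigma$ comes from an extremal problem solved by Bohman (1960).

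## 2 A general framework for kernel estimation

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $d,\sigma,J$ and on quantities declared fixed, but not on $n$ or $\theta$. We repeatedly use the following consequences of Stirling's formula, for fixed $a>0$:
$$C^{\ell_n}=n^{o(1)},\qquad j!,\ j^j,\ \ell_n^{\,j}=n^{a+o(1)}\quad\text{if } j=(a+o(1))\ell_n. \tag{1}$$

### 2.1 Neyman–Scott processes as functionals of Poisson processes

Record each non-empty cluster as the tuple $\mathbf x=(x_1,\dots,x_j)$ of its offspring. The clusters form a Poisson process $\Psi$ on $\bigsqcup_{j\ge1}(\mathbb R^d)^j$, and $\Phi$ is their superposition. Write $\nu=\sum_j\nu_j$ for the intensity of $\Psi$, and $p_j=e^{-\mu}\mu^j/j!$. If $F$ has density $f$, then
$$\nu_j(\mathrm d\mathbf x)=\kappa p_j\,q_j(\mathbf x)\,\mathrm d\mathbf x,\qquad q_j(\mathbf x)=\int\prod_{i=1}^jf(x_i-v)\,\mathrm dv. \tag{2}$$
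For any $F$, the number $N_W(\mathbf x)$ of points of $\mathbf x$ in $W_n$ satisfies
$$\int N_W\,\mathrm d\nu_j=\kappa jp_jn. \tag{3}$$

For a bounded integrable function $h$, set $Fh(v)=\int h(v+y)F(\mathrm dy)$. The factorial cumulants of $\Phi$ are the symmetric multilinear forms
$$M^j_\theta(h_1,\dots,h_j)=\kappa\mu^j\int\prod_{i=1}^jFh_i(v)\,\mathrm dv .$$
For every $i$ they obey
$$|M^j_\theta(h_1,\dots,h_j)|\le\kappa\mu^j\|h_i\|_1\prod_{k\ne i}\|h_k\|_\infty. \tag{4}$$
We abbreviate $M^j_\theta(h,\dots,h)$ to $M^j_\theta[h]$. For $0\le h\le1$, conditioning on the parents gives
$$G_\theta(h):=\mathsf E\prod_{x\in\Phi}(1-h(x)),\qquad \log G_\theta(h)=\kappa\int(e^{-\mu Fh(v)}-1)\,\mathrm dv=\sum_{j\ge1}\frac{(-1)^j}{j!}M^j_\theta[h]. \tag{5}$$

### 2.2 Background on band-limited kernels

A kernel is band-limited if its characteristic function has compact support. Put $b_*=\pi/\sigma$. No law on the line with variance at most $\sigma^2$ has a characteristic function supported in an interval smaller than $[-b_*,b_*]$; see Lemma 11.

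**Example 1 (Bohman's kernel).** Consider the density
$$g(x)=\frac{4\sigma^3\cos^2(\pi x/2\sigma)}{\pi^2(\sigma^2-x^2)^2}.$$
It is proportional to the square of the Fourier transform of $t\mapsto\cos(\sigma t)\mathbf 1\{|t|\le b_*/2\}$. Hence its characteristic function is supported in $[-b_*,b_*]$, and by Plancherel's identity its variance is $\sigma^2$. Let $f_0$ be the $d$-fold product of $g$, with characteristic function $\varphi_0$.

**Example 2 (Modulated kernels).** Let $e$ be the first coordinate vector. For $K>2b_*$ and $0\le\lambda\le1$, define
$$f_\pm(x)=f_0(x)\{1\pm\lambda\cos(Ke\cdot x)\}. \tag{6}$$
Their Fourier transforms are $\varphi_0(\xi)\pm\frac\lambda2\{\varphi_0(\xi+Ke)+\varphi_0(\xi-Ke)\}$. These agree with $\varphi_0$ near the origin, so $f_\pm$ are densities of laws $F_\pm\in\mathcal P_\sigma$. At $Ke$ the transforms equal $\pm\lambda/2$. Nevertheless, the two kernels give the same measure $\nu_j$ for every $j<K/b_*$; see Lemma 10.

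## 3 Minimax analysis of the dispersal kernel

All infima below are taken over estimators based on the restriction of $\Phi$ to $W_n$.

### 3.1 The resolution limit

**Theorem 1.** Fix $\varepsilon\in(0,1)$.

(i) There are $c>0$ and estimators $\hat F_n$, with values in $\mathcal P_\sigma$, such that for all large $n$
$$\sup_{\theta\in\Theta}\mathsf E_\theta\sup_{|\xi|\le(1-\varepsilon)r_n}|\varphi_{\hat F_n}(\xi)-\varphi_F(\xi)|\le n^{-c}.$$

(ii) For every sequence $\xi_n$ with $|\xi_n|\ge(1+\varepsilon)r_n$,
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\theta\in\Theta}\mathsf E_\theta|T_n-\varphi_F(\xi_n)|\ge\tfrac12 .$$

The threshold does not depend on $d$, $\kappa$ or $\mu$. The kernels used for part (ii) are symmetric, so assuming that $F$ is symmetric about the origin does not help.

### 3.2 Undetectable clusters

The kernels of Example 2 differ only through their large clusters. At the frequency $(1+\varepsilon)r_n$ there are still polynomially many such clusters in the window. The next theorem shows that they carry no usable information.

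**Theorem 2.** Fix $A,\varepsilon>0$. Let $m=m_n\ge(1+\varepsilon)\ell_n/2$ be integers, and suppose that $\varphi_F$ vanishes outside the ball of radius $Am$. Let $\Phi_{<m}$ be the superposition of the clusters with fewer than $m$ points. Then the total variation distance between the laws of $\Phi$ and $\Phi_{<m}$ on $W_n$ tends to zero, uniformly over such $\theta\in\Theta$.

The proof cuts a large cluster into pieces of bounded size. Inserting those pieces into $\Psi$ produces a Palm version of $\Psi$. Inserting a large cluster is therefore the same as reweighting the law of the small clusters by a $U$-statistic, whose variance can be bounded.

### 3.3 A minimum distance estimator

Fix $0<\tau<1/(6d)$ and let $R=\lceil n^\tau\rceil$. Divide $[-R,R)^d$ into cubes of side $1/R$. Let $\mathcal H_n$ be the set of functions $h$ that vanish outside this box, are constant on each cube, and satisfy $0\le h\le1$ and $\|h\|_1\le1$. Let $\mathcal H_n'$ be the finite subset of functions with values in $n^{-2}\mathbb Z$. With $W_n'=[R,n^{1/d}-R]^d$, define
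$$\hat G(h)=\frac1{|W_n'|}\int_{W_n'}\prod_{x\in\Phi}(1-h(x-v))\,\mathrm dv .$$
This statistic uses only the points in $W_n$, and it is unbiased for $G_\theta(h)$.

Let $\hat\theta_n=(\hat\kappa_n,\hat\mu_n,\hat F_n)$ minimise $\max_{h\in\mathcal H'_n}|\hat G(h)-G_\theta(h)|$ over $\Theta$, up to an error $1/n$. For measurability, we take the first such point in a fixed sequence whose image under $\theta\mapsto(G_\theta(h))_{h\in\mathcal H_n'}$ is dense in the image of $\Theta$.

For a complex-valued $C^1$ function $\psi$, put
$$\|\psi\|_*=\|\psi\|_\infty+\int(1+|x|)|\psi(x)|\,\mathrm dx+\int|\nabla\psi(x)|\,\mathrm dx.$$
We call $\theta$ and $\theta'$ *$(m,\delta)$-close* if, for all $j\le m$ and all $\psi_1,\dots,\psi_j$ of finite norm,
$$|(M^j_\theta-M^j_{\theta'})(\psi_1,\dots,\psi_j)|\le\delta\prod_{i=1}^j\|\psi_i\|_*.$$
The analysis of $\hat\theta_n$ splits into a probabilistic and a deterministic statement.

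**Proposition 3.** Let $m=\lfloor(1/2-3d\tau)\ell_n\rfloor$. For all large $n$ and every $\theta\in\Theta$, the parameters $\hat\theta_n$ and $\theta$ are $(m,n^{-\tau/2})$-close with probability at least $1-n^{-1/2}$.

**Proposition 4.** Fix $0<b<b_*$. There are $C$ and $m_0$ such that the following holds for $m\ge m_0$ and $0<\delta\le1$. If $(\kappa,\mu,F)$ and $(\kappa',\mu',F')$ in $\Theta$ are $(m,\delta)$-close, then
$$\sup_{|\xi|\le bm}|\varphi_F(\xi)-\varphi_{F'}(\xi)|\le C^m\delta^{1/(2(d+2)^2)} .$$

Proposition 4 makes no assumption on the zeros of $\varphi_F$. By Example 2, it is false for every $b>b_*$.

### 3.4 Density estimation and Wasserstein distance

Let $t_0=\sqrt d\,b_*$. For $s,L>0$, let $\mathcal F(s,L)$ be the set of $F\in\mathcal P_\sigma$ that have a density $f\in L^2$ and satisfy
$$(2\pi)^{-d}\int_{|\xi|>t}|\varphi_F(\xi)|^2\,\mathrm d\xi\le L^2t^{-2s}\qquad\text{for all }t\ge t_0 .$$
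This is a Besov-type class. It contains every $F\in\mathcal P_\sigma$ whose density has Sobolev seminorm of order $s$ at most $L$.

**Theorem 5.** For all $s,L>0$, as $n\to\infty$,
$$\inf_{\hat f_n}\ \sup_{\theta\in J\times\mathcal F(s,L)}\mathsf E_\theta\|\hat f_n-f\|_2^2=(1+o(1))\,L^2\left(\frac{2\sigma\log\log n}{\pi\log n}\right)^{2s}.$$
The inverse Fourier transform of $\varphi_{\hat F_n}(\xi)\mathbf 1\{|\xi|\le(1-\varepsilon)r_n\}$, with $\hat F_n$ from Theorem 1, attains this risk within a factor $(1-\varepsilon)^{-2s}$. It does not depend on $s$ or $L$.

No smoothness is needed for the Wasserstein distance $\mathcal W_1$.

**Corollary 6.** The minimax risk $\inf_{\hat F_n}\sup_{\theta\in\Theta}\mathsf E_\theta\mathcal W_1(\hat F_n,F)$ is of exact order $\log\log n/\log n$.

## 4 Cluster labels and compactly supported kernels

Suppose now that we also observe which points in $W_n$ share a parent, while the parents remain latent. We call this the *labelled* model.

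**Theorem 7.** In the labelled model, Theorem 1 holds with $r_n$ replaced by $2r_n$. The minimax risk in Theorem 5 becomes $(1+o(1))L^2(2r_n)^{-2s}$.

Thus, not knowing the partition multiplies the minimax risk by $4^s$ and leaves the rate unchanged.

The kernels in Example 2 have polynomial tails. These tails matter for the exact constant, but they are not the cause of the logarithmic rate.

**Proposition 8.** Fix $0<A\le\sigma$ and $0<\gamma<1$. Over the kernels in $\mathcal P_\sigma$ supported in the ball of radius $A$, the minimax $\mathcal W_1$ risk is at least $c(\log n)^{-1/\gamma}$ for large $n$. This also holds in the labelled model.

Together with Corollary 6, this gives the rate $(\log n)^{-1+o(1)}$ for compactly supported kernels.

## 5 Discussion and future works

The dispersal kernel can be estimated consistently under a second moment bound alone, but only at a logarithmic rate. Any uniform polynomial rate must therefore rest on a structural assumption that excludes the modulated kernels of Example 2. Smoothness, symmetry about the origin and compact support are not assumptions of this kind.

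Our results are asymptotic. Since $\ell_n$ grows very slowly, $r_n$ should not be read as an accurate cut-off at practical sample sizes. The estimator serves to establish the limit, and we make no claim about its computational cost.

Three questions remain open. We have not found the exact order of the risk for compactly supported kernels. Our least favourable kernels are not isotropic when $d\ge2$, so the isotropic case needs a separate analysis. Finally, we have treated only Poisson offspring counts, and we expect the limit to depend on the tail of the count distribution.

## Appendix A Background on Palm calculus

Let $\Psi$ be a Poisson process with $\sigma$-finite intensity $\nu$, and write $D_zH=H(\Psi+\delta_z)-H(\Psi)$. We use three results from Last and Penrose (2017).

*The multivariate Mecke formula (Theorem 4.4).* For measurable $u\ge0$,
$$\mathsf E\sum^{\ne}_{z_1,\dots,z_k\in\Psi}u(z_1,\dots,z_k,\Psi)=\int\mathsf E\,u\Big(z_1,\dots,z_k,\Psi+\sum_i\delta_{z_i}\Big)\,\nu^k(\mathrm dz). \tag{7}$$
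In other words, the Palm version of $\Psi$ at $z_1,\dots,z_k$ is obtained by adding these points.

*The perturbation formula (Chapter 19).* If $\Psi_t$ is Poisson with finite intensity $t\rho$ and $H$ is bounded, then
$$\frac{\mathrm d}{\mathrm dt}\mathsf EH(\Psi_t)=\int\mathsf E\{H(\Psi_t+\delta_z)-H(\Psi_t)\}\,\rho(\mathrm dz). \tag{8}$$

*The covariance identity (Theorem 20.2).* If $H,H'\in L^2(\mathsf P)$ and $DH,DH'\in L^2(\mathsf P\otimes\nu)$, then
$$\operatorname{Cov}(H,H')=\mathsf E\int\!\!\int_0^1(D_zH)(P_uD_zH')\,\mathrm du\,\nu(\mathrm dz). \tag{9}$$
Here $P_u$ is the operator that thins $\Psi$ and adds an independent Poisson process. It preserves positivity and expectations.

## Appendix B Preparatory lemmas

The first lemma follows the argument of Houdré and Privault (2002).

**Lemma 9.** Let $H$ be bounded, with $|D_zH|\le\beta(z)$ for a deterministic $\beta\in L^2(\nu)$. Then, for $s\ge0$,
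$$\log\mathsf Ee^{s(H-\mathsf EH)}\le\frac{s^2}2\int\beta^2e^{s\beta}\,\mathrm d\nu.$$

*Proof.* For $0\le t\le s$ we have $|D_ze^{tH}|\le t\beta(z)e^{s\beta(z)}e^{tH}$. By (9), $\operatorname{Cov}(H,e^{tH})\le t\,\mathsf Ee^{tH}\int\beta^2e^{s\beta}\mathrm d\nu$. Divide by $\mathsf Ee^{tH}$ and integrate over $t$. ∎

**Lemma 10.** The kernels (6) satisfy $q_j^+=q_j^-$ whenever $jb_*<K$.

*Proof.* Expanding the product in (2) gives
$$q_j^+(\mathbf x)-q_j^-(\mathbf x)=2\sum_{S\subset\{1,\dots,j\},\ |S|\text{ odd}}\lambda^{|S|}\int\prod_{i=1}^jf_0(x_i-v)\prod_{i\in S}\cos\{Ke\cdot(x_i-v)\}\,\mathrm dv. \tag{10}$$
As a function of $v$, a product of an odd number of these cosines is a linear combination of exponentials $e^{ikKe\cdot v}$ with $k$ odd. The Fourier transform of $v\mapsto\prod_if_0(x_i-v)$ is supported in $[-jb_*,jb_*]^d$. Hence every integral vanishes. ∎

**Lemma 11.** For every $0<b'<b_*$ there are $a\in(0,1/2]$ and $T>b'$ with the following property. For each $F\in\mathcal P_\sigma$ and each unit vector $u$, there is $t\in[b',T]$ such that $|\varphi_F(tu)|\ge2a$.

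*Proof.* Suppose not. Then there are laws on $\mathbb R$, with second moments at most $\sigma^2$, whose characteristic functions tend to zero on $[b',\infty)$. By tightness, a subsequence converges to a law with second moment at most $\sigma^2$ whose characteristic function vanishes for $|t|\ge b'$. This law has a density $p$.

We now apply Bohman's inequality, whose proof we recall. The Fourier transforms of $p(y)$ and $y^2p(y)$ are continuous and vanish for $|t|\ge b'$. Their periodisations with period $2\pi/b'$ are therefore constant almost everywhere. So for almost every $x\in(0,\pi/b')$, with $x_k=x+2\pi k/b'$,
$$\int y^2p(y)\,\mathrm dy=\frac{2\pi}{b'}\sum_kx_k^2p(x_k)\ge x^2\,\frac{2\pi}{b'}\sum_kp(x_k)=x^2 .$$
Letting $x\uparrow\pi/b'$ gives $\sigma\ge\pi/b'$, a contradiction. ∎

**Lemma 12.** (i) A polynomial of degree at most $M\ge1$ that is bounded by $B$ on $[0,1]$ has coefficients bounded by $(4e)^MB$.

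(ii) Let $S$ be a symmetric $j$-linear form and $\mathcal H$ a convex set containing $0$. If $|S(h,\dots,h)|\le B$ on $\mathcal H$, then $|S(h_1,\dots,h_j)|\le(2e)^jB$ on $\mathcal H^j$.

*Proof.* For (i), interpolate at the nodes $i/M$. The coefficients of the $i$-th Lagrange polynomial are at most $2^MM^M/\{i!(M-i)!\}$ in modulus. The sum of these bounds is $4^MM^M/M!\le(4e)^M$.

For (ii), let $h_A=j^{-1}\sum_{i\in A}h_i\in\mathcal H$ for $A\subset\{1,\dots,j\}$, and use the polarisation identity
$$S(h_1,\dots,h_j)=\frac{j^j}{j!}\sum_{A}(-1)^{j-|A|}S(h_A,\dots,h_A).\qquad∎$$

## Appendix C Proofs of the main results

### C.1 Proof of Theorem 2

Fix an integer $k$ so large that $\vartheta=1-(d+1)/(2k)$ satisfies $(1+\varepsilon)\vartheta>1$. Take $n$ large enough that $m\ge2k$. Since $F$ is band-limited, it has a bounded continuous density $f$.

*Reduction to one added cluster.* Let $\rho_j$ be the restriction of $\nu_j$ to the clusters that meet $W_n$. By (3), its mass satisfies $|\rho_j|\le\kappa jp_jn$. On $W_n$, the process $\Phi$ is obtained from $\Phi_{<m}$ by adding independent Poisson clusters with finite intensity $\rho=\sum_{j\ge m}\rho_j$.

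Interpolate through the intensities $t\rho$, $0\le t\le1$. Apply (8), conditioning on the clusters already added. This bounds the total variation distance by $\sum_{j\ge m}\Delta_j$, where
$$\Delta_j=\sup_{|H|\le1}\left|\int\mathsf E\{H(\Phi_{<m}+\mathbf x)-H(\Phi_{<m})\}\,\rho_j(\mathrm d\mathbf x)\right|$$
and $\Phi_{<m}+\mathbf x$ denotes the addition of all the points of $\mathbf x$.

*Cutting a cluster.* Fix $j\ge m$ and let $l=\lfloor j/k\rfloor$. Cut $\mathbf x$ into consecutive pieces $\mathbf x_1,\dots,\mathbf x_l$ of fixed sizes $k_1,\dots,k_l\in[k,2k)$. For a piece $\mathbf y$ of size $k_a$, define
$$w_{\mathbf y}(v)=\frac{\prod_{y\in\mathbf y}f(y-v)}{q_{k_a}(\mathbf y)},$$
with $w_{\mathbf y}=0$ if the denominator vanishes. This is the conditional density of the parent given the piece. Its Fourier transform is bounded by one and supported in the ball of radius $2kAm$. Together with (2), this gives
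$$\|w_{\mathbf y}\|_\infty\le Cj^d,\qquad\int w_{\mathbf y}(v)\,\mathrm dv\le1,\qquad\int w_{\mathbf y}(v)\,\nu_{k_a}(\mathrm d\mathbf y)\le\kappa p_{k_a}. \tag{11}$$
For tuples of sizes $k_1,\dots,k_l$, let
$$u(\mathbf x_1,\dots,\mathbf x_l)=\mathbf 1\{\text{some }\mathbf x_a\text{ meets }W_n\}\ \kappa p_j\int\prod_{a=1}^l\frac{w_{\mathbf x_a}(v)}{\kappa p_{k_a}}\,\mathrm dv,$$
and let $u=0$ for tuples of other sizes. By (2), concatenation maps the measure $u\,\mathrm d\nu^l$ to $\rho_j$.

Let $U$ be the sum of $u$ over all $l$-tuples of distinct clusters of $\Psi$. It involves only clusters with fewer than $m$ points. By the Mecke formula (7),
$$\mathsf E[H(\Phi_{<m})U]=\int\mathsf EH(\Phi_{<m}+\mathbf x)\,\rho_j(\mathrm d\mathbf x),\qquad\mathsf EU=|\rho_j| .$$
Therefore $\Delta_j\le\mathsf E|U-\mathsf EU|\le(\operatorname{Var}U)^{1/2}$.

*The variance.* Expand $U^2$ according to which clusters the two tuples share, and apply (7). The term with no shared cluster equals $(\mathsf EU)^2$. There are at most $(l+1)^l$ other terms. Each is the integral of a product of two copies of $u$ that share a non-empty set of arguments.

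Let $S$ be the set of shared positions in the second copy, and integrate out its other arguments. By (11), the result is at most
$$\kappa p_j\int\prod_{a\in S}\frac{w_{\mathbf x_a}(v)}{\kappa p_{k_a}}\,\mathrm dv\le\kappa p_j(Cj^d)^l .$$
The first copy then integrates to $|\rho_j|$. Hence
$$\operatorname{Var}U\le\kappa^2\,n\,j\,p_j^2\,(Cj^{d+1})^{j/k}.$$
Since $p_j\le(e\mu/j)^j$, we obtain $\Delta_j\le\sqrt n\,C^jj^{-\vartheta j}$. By (1),
$$\sum_{j\ge m}\Delta_j\le n^{\{1-(1+\varepsilon)\vartheta\}/2+o(1)}\to0.\qquad∎$$

### C.2 Proof of Proposition 3

*Step 1: concentration.* For large $n$ we have $|W_n'|\ge n/2$. Adding a cluster $\mathbf x$ changes $\hat G(h)$ by at most $\beta(\mathbf x)=2N_W(\mathbf x)/n$. For $0\le s\le n/2$, equation (3) gives
$$\int\beta^2e^{s\beta}\,\mathrm d\nu\le\frac{4\kappa}n\sum_jj^2e^jp_j\le\frac Cn .$$
Lemma 9, applied to $\pm\hat G(h)$, then yields
$$\mathsf P(|\hat G(h)-G_\theta(h)|>\delta)\le2e^{-cn\delta^2},\qquad0<\delta\le1.$$
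Take $\delta=\delta_n=n^{-1/2+2d\tau}$. We have $|\mathcal H_n'|\le(n^2+1)^{(2R^2)^d}=\exp(n^{2d\tau+o(1)})$. So with probability at least $1-n^{-1/2}$, all the deviations on $\mathcal H'_n$ are at most $\delta_n$. We work on this event.

By the definition of $\hat\theta_n$, we have $|G_{\hat\theta_n}-G_\theta|\le3\delta_n$ on $\mathcal H'_n$. By (5), $\log G_\theta\ge-\kappa\mu$ on $\mathcal H_n$, and $\log G_\theta$ is $\kappa\mu$-Lipschitz for the $L^1$ norm. Rounding down moves any $h\in\mathcal H_n$ into $\mathcal H_n'$, at an $L^1$ cost of at most $1/n$. Therefore
$$\sup_{h\in\mathcal H_n}|\log G_{\hat\theta_n}(h)-\log G_\theta(h)|\le C\delta_n .$$

*Step 2: extracting the cumulants.* Write $S^j=M^j_{\hat\theta_n}-M^j_\theta$ and fix $h\in\mathcal H_n$. By (5), the series $\sum_j(-z)^jS^j[h]/j!$ is bounded by $C\delta_n$ for $z\in[0,1]$. By (4), $|S^j[h]|\le C^j$. Truncating the series at degree $\lceil\ell_n\rceil$ thus changes it by at most $n^{-1+o(1)}$. Lemma 12(i) and (1) now give
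$$|S^j[h]|\le j!\,\delta_nn^{o(1)}\le n^{-d\tau+o(1)},\qquad j\le m,\ h\in\mathcal H_n. \tag{12}$$

*Step 3: general test functions.* Let $\|\psi_i\|_*\le1$ for $i=1,\dots,j$. Let $\bar\psi_i$ equal the average of $\psi_i$ on each grid cube, and zero outside $[-R,R)^d$. The positive and negative parts of the real and imaginary parts of $\bar\psi_i$ lie in $\mathcal H_n$. By (12) and Lemma 12(ii),
$$|S^j(\bar\psi_1,\dots,\bar\psi_j)|\le(8e)^jn^{-d\tau+o(1)}.$$
The Poincaré inequality on cubes and the bound $\int|x||\psi_i|\le1$ give $\|\psi_i-\bar\psi_i\|_1\le C/R$. By (4), replacing the $\bar\psi_i$'s with the $\psi_i$'s changes $S^j$ by at most $C^j/R$. For $j\le m$, the sum of the two bounds is at most $n^{-\tau+o(1)}$, which is below $n^{-\tau/2}$ for large $n$. ∎

### C.3 Proof of Proposition 4

Put $\delta_1=\delta^{1/(d+2)}$, $\delta_2=\delta_1^{1/(d+2)}$ and $\delta_3=\delta_2^{1/2}$, so that $\delta\le\delta_1\le\delta_2\le\delta_3\le1$.

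*Step 1: isolating one frequency.* For $t\ge1$, let $\psi_{\xi,t}(x)=e^{i\xi\cdot x}e^{-\pi|x/t|^2}$. Since the laws in $\mathcal P_\sigma$ have bounded first moments,
$$\|\psi_{\xi,t}\|_*\le C(1+|\xi|)t^{d+1},\qquad|F\psi_{\xi,t}(v)-e^{i\xi\cdot v}\varphi_F(\xi)|\le C(1+|v|)/t . \tag{13}$$
Given $\psi_1,\dots,\psi_j$ with $1\le j\le m-1$, define
$$\chi_F(\xi)=\int e^{i\xi\cdot v}\prod_{i=1}^jF\psi_i(v)\,\mathrm dv,\qquad\Pi=\prod_{i=1}^j\|\psi_i\|_* .$$
Note that $\int(1+|v|)\prod_i|F\psi_i(v)|\,\mathrm dv\le C\Pi$.

Apply closeness to $(\psi_{\xi,t},\psi_1,\dots,\psi_j)$ with $t=1/\delta_1$. By (13),
$$|\kappa\mu^{j+1}\varphi_F(\xi)\chi_F(\xi)-\kappa'\mu'^{\,j+1}\varphi_{F'}(\xi)\chi_{F'}(\xi)|\le C^j(1+|\xi|)\delta_1\Pi .$$
The choice $j=1$, $\xi=0$, $\psi_1=\psi_{0,1}$ gives $|\kappa\mu^2-\kappa'\mu'^2|\le C\delta_1$. Closeness of the first cumulants gives $|\kappa\mu-\kappa'\mu'|\le C\delta$. Hence $|\kappa-\kappa'|+|\mu-\mu'|\le C\delta_1$, and we may remove the prefactors:
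$$|\varphi_F(\xi)\chi_F(\xi)-\varphi_{F'}(\xi)\chi_{F'}(\xi)|\le C^j(1+|\xi|)\delta_1\Pi . \tag{14}$$

*Step 2: low frequencies.* For $|\xi|\le1/\sigma$ we have $|\varphi_F(\xi)-1|\le\sigma^2|\xi|^2/2\le1/2$, and likewise for $F'$.

Take $j=1$ and $\psi_1=\psi_{-\xi,1}$ in (14). Then $\chi_F(\xi)=\overline{\varphi_F(\xi)}$, so the moduli of $\varphi_F(\xi)$ and $\varphi_{F'}(\xi)$ differ by at most $C\delta_1$.

Next take $j=2$, $\psi_1=\psi_{-\xi/2,1}$ and $\psi_2=\psi_{-\xi/2,1/\delta_2}$. By (13), $\chi_F(\xi)=\overline{\varphi_F(\xi/2)}^{\,2}+O(\delta_2)$. So (14) gives
$$\big|\varphi_F(\xi)\overline{\varphi_F(\xi/2)}^{\,2}-\varphi_{F'}(\xi)\overline{\varphi_{F'}(\xi/2)}^{\,2}\big|\le C\delta_2 .$$
Let $\alpha=\arg\varphi_F-\arg\varphi_{F'}$, with principal arguments. On this ball, $|\alpha(\xi)|\le\min(\pi/3,C|\xi|^2)$. Both products in the last display have modulus at least $1/8$, so $|\alpha(\xi)-2\alpha(\xi/2)|\le C\delta_2$. Iterating $k$ times,
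$$|\alpha(\xi)|\le2^k|\alpha(2^{-k}\xi)|+C2^k\delta_2\le C(2^{-k}+2^k\delta_2).$$
Choosing $2^k$ of order $1/\delta_3$, we conclude that
$$\sup_{|\xi|\le1/\sigma}|\varphi_F(\xi)-\varphi_{F'}(\xi)|\le C\delta_3 . \tag{15}$$

*Step 3: sums of known frequencies.* Fix positive constants $a,\varrho,T,C_0$. Call $\eta$ an *anchor* if $|\eta|\le T$ and, on the ball $B(\eta,\varrho)$,
$$|\varphi_F|\ge a\qquad\text{and}\qquad|\varphi_F-\varphi_{F'}|\le C_0\delta_3.$$
We claim that if $\xi=\eta_1+\dots+\eta_j$ is a sum of $j$ anchors, with $1\le j\le m-1$, then
$$|\varphi_F(\xi)-\varphi_{F'}(\xi)|\le C^j\delta_3 . \tag{16}$$

Choose a smooth function $\omega$ with $\mathbf 1_{B(0,\varrho/2)}\le\omega\le\mathbf 1_{B(0,\varrho)}$, and set
$$\psi_i(x)=\int\omega(\zeta-\eta_i)\varphi_F(\zeta)e^{-i\zeta\cdot x}\,\mathrm d\zeta .$$
This is the convolution of $F$ with a fixed Schwartz function modulated at frequency $\eta_i$. Hence $\|\psi_i\|_*\le C$. By Fourier inversion,
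$$\chi_F=(2\pi)^dg_1*\dots*g_j,\qquad\chi_{F'}=(2\pi)^dg_1'*\dots*g_j',$$
where $g_i=\omega(\cdot-\eta_i)|\varphi_F|^2$ and $g_i'=\omega(\cdot-\eta_i)\varphi_F\overline{\varphi_{F'}}$.

Each $g_i$ is non-negative, and it is at least $a^2$ on $B(\eta_i,\varrho/2)$. In the convolution at $\xi$, restrict the $i$-th partial sum of the integration variables to $B(\eta_1+\dots+\eta_i,\varrho/4)$, for each $i<j$. This gives
$$\chi_F(\xi)\ge(2\pi)^da^{2j}|B(0,\varrho/4)|^{j-1}\ge c^j.$$
Moreover, $\|g_i-g_i'\|_\infty\le C_0\delta_3$, and all the $g_i$ and $g_i'$ have $L^1$ norm at most $|B(0,\varrho)|$. Telescoping gives $|\chi_F(\xi)-\chi_{F'}(\xi)|\le C^j\delta_3$. Finally, at the point $\xi$,
$$|\varphi_F-\varphi_{F'}|\,\chi_F\le|\varphi_F\chi_F-\varphi_{F'}\chi_{F'}|+|\chi_F-\chi_{F'}|.$$
Since $|\xi|\le jT$, inequality (16) follows from (14).

*Step 4: two applications of the claim.* Fix $b'\in(b,b_*)$ and take $a$ and $T$ from Lemma 11, increasing $T$ so that $T\ge1/\sigma$. Put $\varrho=a/\sigma\le1/(2\sigma)$.

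By (15), every $\eta$ with $|\eta|\le1/(2\sigma)$ is an anchor. Every $\xi$ with $|\xi|\le T+\varrho$ is a sum of $j_0=\lceil2\sigma(T+\varrho)\rceil$ such anchors. If $m>j_0$, then (16) gives
$$\sup_{|\xi|\le T+\varrho}|\varphi_F(\xi)-\varphi_{F'}(\xi)|\le C\delta_3. \tag{17}$$
Enlarge $C_0$ so that it exceeds the constant in (17).

Now let $\xi=ru$, with $|u|=1$ and $0\le r\le bm$. Lemma 11 provides $t\in[b',T]$ with $|\varphi_F(tu)|\ge2a$. Since $\varphi_F$ is $\sigma$-Lipschitz, (17) shows that $tu$ is an anchor. Write $\xi$ as $\lfloor r/t\rfloor$ copies of $tu$ plus a remainder of length at most $T$. The remainder is a sum of $j_0$ anchors. In total we use at most $bm/b'+j_0$ anchors, which is at most $m-1$ when $m\ge m_0$. A second application of (16) completes the proof. ∎

### C.4 Proof of Theorem 1

For (i), choose $\tau$ and $b<b_*$ such that $b(1/2-3d\tau)>(1-\varepsilon)b_*/2$. On the event of Proposition 3, Proposition 4 and (1) bound the supremum by $n^{-c}$. Off this event, which has probability at most $n^{-1/2}$, the supremum is at most $2$.

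For (ii), fix $(\kappa,\mu)\in J$. Take the kernels (6) with $K=|\xi_n|$, rotated so that $Ke=\xi_n$. Let $\mathsf P_\pm$ be the corresponding laws of the data, and put $m=\lfloor K/b_*\rfloor$. For large $n$ we have $m\ge(1+\varepsilon/2)\ell_n/2$. Both characteristic functions vanish outside the ball of radius $K+t_0\le(2+\sqrt d)b_*m$. By Lemma 10, $\Phi_{<m}$ has the same law under the two kernels. Theorem 2 therefore gives
$$d_{\rm TV}(\mathsf P_+,\mathsf P_-)\to0,\qquad\text{uniformly in }\lambda\in[0,1]. \tag{18}$$
With $\lambda=1$, the two values of $\varphi_F(\xi_n)$ are $\pm1/2$. For every estimator $T_n$,
$$\mathsf E_+|T_n-\tfrac12|+\mathsf E_-|T_n+\tfrac12|\ge1-d_{\rm TV}(\mathsf P_+,\mathsf P_-),$$
and the result follows. ∎

### C.5 Proofs of Theorem 5 and Corollary 6

*Theorem 5.* By Plancherel's identity and Theorem 1(i), the stated estimator has risk at most
$$Cr_n^dn^{-c}+L^2\{(1-\varepsilon)r_n\}^{-2s}.$$

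For the lower bound, take the kernels (6) with $K=(1+\varepsilon)r_n$. Since $\|f_\pm-f_0\|_2^2=\lambda^2\|f_0\|_2^2/2$, for large $n$ we can choose $\lambda\le1$ such that $\|f_\pm-f_0\|_2=L(K+t_0)^{-s}$. The function $\varphi_0$ vanishes for $|\xi|>t_0$, and the transform of $f_\pm-f_0$ vanishes for $|\xi|>K+t_0$. Hence $F_\pm\in\mathcal F(s,L)$.

For any $\hat f$, the parallelogram identity gives $\|\hat f-f_+\|_2^2+\|\hat f-f_-\|_2^2\ge2\|f_+-f_0\|_2^2$. By (18), the minimax risk is at least $(1-o(1))L^2(K+t_0)^{-2s}$. Let $\varepsilon\downarrow0$ in both bounds.

*Corollary 6.* For the lower bound, take $K=2r_n$ and $\lambda=1$. The $1$-Lipschitz function $K^{-1}\cos(Ke\cdot x)$ shows that $\mathcal W_1(F_+,F_-)\ge1/K$. The bound follows from (18) and the triangle inequality.

For the upper bound, let $r=r_n/2$ and $\Delta=\sup_{|\xi|\le r}|\varphi_{\hat F_n}(\xi)-\varphi_F(\xi)|$. Rescale $f_0$ to obtain a law $Q$ whose characteristic function vanishes for $|\xi|>r$. Convolution with $Q$ moves any law by at most $C/r$ in $\mathcal W_1$.

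Let $f_1$ and $f_2$ be the densities of $F*Q$ and $\hat F_n*Q$. They differ pointwise by at most $Cr^d\Delta$, and they have bounded second moments. Splitting the integral at $|x|=r$,
$$\mathcal W_1(F*Q,\hat F_n*Q)\le\int|x||f_1(x)-f_2(x)|\,\mathrm dx\le Cr^{2d+1}\Delta+C/r .$$
Take expectations and apply Theorem 1(i). ∎

### C.6 Proof of Theorem 7

*Lower bounds.* Let $K\ge2(1+\varepsilon)r_n$ and $m=\lfloor K/b_*\rfloor$. By (3) and (1), the probability that some cluster with at least $m$ points meets $W_n$ is at most $\kappa n\sum_{j\ge m}jp_j\to0$. By Lemma 10, the smaller clusters have the same law under $f_+$ and $f_-$. Thus (18) holds in the labelled model, and the lower bounds follow as in Sections C.4 and C.5.

*Upper bounds.* Let $m=\lfloor(1-6d\tau)\ell_n\rfloor$. For $j\le m$ and $h\in\mathcal H'_n$, define
$$\hat M^j[h]=\sum_{\mathbf x\in\Psi}\beta(\mathbf x),\qquad\beta(\mathbf x)=\frac1{|W_n'|}\int_{W_n'}\ \sum^{\ne}_{i_1,\dots,i_j}\ \prod_{a=1}^jh(x_{i_a}-v)\,\mathrm dv .$$
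This statistic is computable from the labelled data. Its mean is $M^j_\theta[h]\le n^{o(1)}$.

First consider the clusters with more than $2\ell_n$ points. The probability that one of them meets $W_n$ is at most $n^{-1+o(1)}$. Their contribution to the mean is at most $\kappa\mu^j\sum_{i>2\ell_n-j}p_i\le n^{-1+o(1)}$.

On the remaining clusters,
$$0\le\beta\le2(2\ell_n)^m/n=n^{-6d\tau+o(1)}.$$
The sum over these clusters therefore has variance at most $n^{-6d\tau+o(1)}$. By Bernstein's inequality for Poisson sums, it deviates from its mean by more than $n^{-d\tau}$ with probability at most $2\exp(-n^{4d\tau-o(1)})$. A union bound over $j\le m$ and $h\in\mathcal H_n'$ gives
$$\max_{j,h}|\hat M^j[h]-M^j_\theta[h]|\le2n^{-d\tau}$$
with probability at least $1-n^{-1/2}$.

Define $\hat\theta_n$ by minimising this maximum over $\Theta$, up to an error $1/n$. Rounding and (4) show that the final bound in (12) holds for the present value of $m$. Step 3 of Section C.2 then applies unchanged, so $\hat\theta_n$ and $\theta$ are $(m,n^{-\tau/2})$-close. The upper bounds follow from Proposition 4, as in Sections C.4 and C.5. ∎

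### C.7 Proof of Proposition 8

Fix $1<p<1/\gamma$ and let $a_k=a_1k^{-p}$, with $a_1>0$ so small that $\sum_ka_k\le A/\sqrt d$. Consider the convolution of the uniform laws on $[-a_k,a_k]$, $k\ge1$. Its characteristic function vanishes at the positive multiples of $\pi/a_1$. It is also bounded by
$$\prod_k\min\{1,(a_k|t|)^{-1}\}\le Ce^{-c|t|^{1/p}}.$$
In this proof, let $f_0$ be the density of the $d$-fold product of this law. Then $|\varphi_0(\xi)|\le Ce^{-2|\xi|^\gamma}$.

Let $K$ be the smallest multiple of $\pi/a_1$ that exceeds $(2\log n)^{1/\gamma}$. Define $f_\pm$ by (6) with $\lambda=1$. Since $\varphi_0(Ke)=0$, these are symmetric probability densities supported in the ball of radius $A$, so their laws belong to $\mathcal P_\sigma$. Since $\varphi_0(2Ke)=0$ as well, the test function $K^{-1}\cos(Ke\cdot x)$ gives $\mathcal W_1(F_+,F_-)\ge1/K$.

The function $\xi\mapsto|\xi|^\gamma$ is subadditive. Hence the Fourier transform of a product of $j$ translates of $f_0$ is bounded by $C^je^{-|\xi|^\gamma}$. By (10), $|q_j^+-q_j^-|\le C^je^{-K^\gamma}$. Both functions vanish unless all $j$ points lie within distance $2A$ of one another.

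On the clusters that meet $W_n$, the total variation norm of $\nu^+-\nu^-$ is therefore at most
$$\kappa ne^{-K^\gamma}\sum_jjp_jC^j\le C/n .$$
The two Poisson processes of such clusters can be coupled so that they agree with probability at least $1-C/n$. It follows that the minimax risk is at least $(1-C/n)/(2K)$, with or without labels. ∎
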